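\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\sZ{\mathscr{Z}}
\def\sX{\mathscr{X}}
\def\sY{\mathscr{Y}}
\def\sN{\mathscr{N}}
\def\sM{\mathscr{M}}
\def\sL{\mathscr{L}}
\def\cF{\mathcal{F}}
\def\fg{\mathfrak{g}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\wt{\widetilde}
\def\wh{\widehat}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\title{Anti-commuting varieties of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

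\begin{document}

\begin{abstract}
We study the $q$-commutator version of the moment map of an arbitrary quiver, with one parameter for each arrow. For one loop and $q=-1$ its zero fiber is the anti-commuting variety. We classify the dimension vectors of simple modules in terms of roots, describe the irreducible components of all the GIT quotients, and decide when the map is flat. This extends theorems of Crawley-Boevey from $q=1$ to all $q$. In the anti-commutator case the GIT quotient is equidimensional for every quiver. We also prove that the semi-nilpotent variety is equidimensional and that its number of components does not depend on $q$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Commuting and anti-commuting varieties}

Pairs of commuting $n\times n$ matrices form an irreducible variety \cite{MT55,Ger61}. Chen and Wang \cite{CW18} showed that the variety $AB+BA=0$ has instead one component for each way of writing $n=2k+m_1+m_2$. They proved that its GIT quotient and its semi-nilpotent subvariety are equidimensional. Chen and Lu \cite{CL19} found the components for the equation $AB=qBA$, and Huang \cite{Hu21} counted its solutions over finite fields. All this concerns the quiver with one loop. Both \cite{CW18} and \cite{CL19} propose passing to general quivers with loops.

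For commutators, the general theory is due to Crawley-Boevey \cite{CB01,CB02}. He determined when the moment map of a quiver is flat and when its fibers contain simple modules, and he proved that the GIT quotients are irreducible. The nilpotent and semi-nilpotent subvarieties were studied in \cite{Lu91,Li16,Boz16,BSV17}. Preprojective relations with other coefficients have been considered, for instance in \cite{MOV06}, but we know of no counterpart of these geometric results for them beyond the case of one loop.

\subsection{The goal}

Let $Q=(I,\Omega)$ be a finite quiver, with loops and multiple arrows allowed. An arrow $a$ goes from $t(a)$ to $h(a)$. Fix $q\in(\C^*)^\Omega$ and a weight $\la\in\C^I$. For an $I$-graded space $V$ of dimension $\al\in\N^I$, put
\[
E=\bigoplus_a\Hom(V_{t(a)},V_{h(a)}),\qquad E^*=\bigoplus_a\Hom(V_{h(a)},V_{t(a)}),
\]
and let $G=G(\al)=\prod_i GL(V_i)$, with Lie algebra $\fg$. The \emph{twisted moment map} $\mu:E\times E^*\to\fg$ is
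\begin{equation}\label{eq:mu}
\mu(x,y)_i=\sum_{h(a)=i}x_ay_a-\sum_{t(a)=i}q_a\,y_ax_a .
\end{equation}
Our goal is to describe the varieties
\[
\sZ(\al)=\sZ^\la(\al)=\mu^{-1}(\la),\qquad \sX(\al)=\sX^\la(\al)=\sZ(\al)/\!/G.
\]
The points of $\sZ(\al)$ are modules over the path algebra of the double of $Q$ modulo $\sum_a(aa^*-q_aa^*a)=\la$; we call them \emph{modules}. The points of $\sX(\al)$ are the isomorphism classes of semisimple modules. The anti-commutator case is $q_a=-1$ for all $a$.

The \emph{monodromy} of a cycle in the underlying graph is the product of the $q_a^{\pm1}$ along it, the exponent recording the direction of $a$. A subquiver is \emph{balanced} if all its cycles have monodromy $1$. On a balanced quiver $q$ can be scaled away. For anti-commutators this happens exactly when the graph is bipartite. Otherwise the symplectic methods do not apply directly, and $\sX(\al)$ can be reducible and of odd dimension.

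\subsection{The main results}

We use the root system of $Q$ \cite{Ka83}, the coordinate vectors $e_i$, and the forms
\[
(\al,\be)=2\sum_i\al_i\be_i-\sum_a(\al_{t(a)}\be_{h(a)}+\al_{h(a)}\be_{t(a)}),\qquad p(\al)=1-\tfrac12(\al,\al).
\]
The minimal imaginary root of an extended Dynkin quiver, including the Jordan quiver, is denoted by $\delta$.

The answers involve the \emph{covering quiver} $\wt Q$. Its vertex set is $I\times\C^*$, and it has an arrow $(t(a),u)\to(h(a),q_au)$ for each $a$ and $u$. The group $\C^*$ acts on it by translating $u$. Dimension vectors of $\wt Q$ have finite support, and $\pi$ denotes their push-forward to $Q$. Put $\wt\la_{(i,u)}=u\la_i$.

A positive root $\be$ of $Q$ is \emph{balanced} if $\be=\pi\ga$ for a positive root $\ga$ of $\wt Q$ with $p(\ga)=p(\be)$ and with trivial stabilizer in $\C^*$. It is \emph{neutral} if, in addition, $\ga$ can be chosen with $\wt\la\cdot\ga=0$. Let $\Phi=\Phi_\la$ be the set of positive roots which are neutral or unbalanced, and put
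\[
d(\be)=\begin{cases}2p(\be)&\text{if $\be$ is neutral},\\ 2p(\be)-1&\text{if $\be$ is unbalanced}.\end{cases}
\]
Let $\Sigma=\Sigma_\la$ consist of those $\al\in\Phi$ such that
\[
d(\al)>d(\be_1)+\dots+d(\be_n)\quad\text{whenever }\al=\be_1+\dots+\be_n,\ n\ge2,\ \be_j\in\Phi .
\]
An unbalanced root with $p=1$ is Weyl conjugate to a unique vector $m\delta$ supported on a cycle. Its \emph{order} $\ell\in\{2,3,\dots,\infty\}$ is the order of the monodromy of that cycle.

\begin{thm}[\S\ref{subsec:simple}]\label{thm:A}
There is a simple module of dimension $\al$ if and only if one of the following holds:
\begin{enumerate}
\item $\al\in\Sigma$;
\item $\al=\ell\be$, where $\be\in\Sigma$ is unbalanced, $p(\be)=1$, and $\be$ has finite order $\ell$.
\end{enumerate}
In case (1) the simple modules form a variety of pure dimension $d(\al)$ with one or two components. In case (2) they form an irreducible surface.

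Moreover, $\sZ(\al)\ne\emptyset$ if and only if $\al$ is a sum of elements $\be_j$ of $\Phi$, and then $\dim\sX(\al)$ is the maximum of $\sum_j d(\be_j)$ over all such sums.
\end{thm}

For $q=1$ this is Crawley-Boevey's criterion. Our second result gives the irreducible components of every GIT quotient.

\begin{thm}[\S\ref{subsec:GIT}]\label{thm:B}
A nonempty $\sX(\al)$ is isomorphic to a product of varieties of the following kinds, each attached to a subquiver of $Q$ and a weight.
\begin{enumerate}
\item A quotient for the ordinary moment map. It is irreducible.
\item $\sX(m\delta)$ for a cycle whose monodromy has order $\ell\geq2$. Its components, listed in Proposition~\ref{prop:cycle}, have dimensions $m-(\ell-2)k$ with $0\le k\le m/\ell$. They all have dimension $m$ if $\ell=\infty$.
\item $\sX(\be)$ for an unbalanced root $\be$ as in Theorem~\ref{thm:fund}(3). It has pure dimension $2p(\be)-1$ and one or two components.
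\end{enumerate}
In particular, if every $q_a$ is $\pm1$, then $\sX(\al)$ is equidimensional for all $Q$, $\la$ and $\al$.
\end{thm}

The proof is an algorithm which finds the factors. We next turn to the fibers themselves.

\begin{thm}[Proposition~\ref{prop:dim}, Theorem~\ref{thm:fund}]\label{thm:C}
We have
\[
\dim\mu^{-1}(0)=\dim E+\max\Big(\sum_j\big(p(\be_j)-1\big)+\sum_kp(\ga_k)\Big),
\]
the maximum being over all expressions $\al=\sum_j\be_j+\sum_k\pi\ga_k$ with positive roots $\be_j$ of $Q$ and $\ga_k$ of $\wt Q$. The map $\mu$ is flat if and only if the maximum is $p(\al)-1$. This holds for every unbalanced $\al$ in the fundamental region with $p(\al)>1$.
\end{thm}

For these last $\al$, Theorem~\ref{thm:fund} also shows that the scheme $\mu^{-1}(\la)$ is reduced and irreducible outside an explicit list of cases. For example, if $g,n\ge2$, then the equation $\sum_{i=1}^g(A_iB_i+B_iA_i)=0$ in $n\times n$ matrices defines a reduced and irreducible complete intersection.

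Finally, let $\sN_q(\al)\subseteq\mu^{-1}(0)$ consist of the modules on whose composition factors every $x_a$ vanishes. For $q=1$ this is the semi-nilpotent variety of \cite{BSV17}. For one loop and $q=-1$ it is the one of \cite{CW18}.

\begin{thm}[Theorem~\ref{thm:nil}]\label{thm:D}
The variety $\sN_q(\al)$ has pure dimension $\dim E$, and the number of its irreducible components is independent of $q$.
\end{thm}

Several tools are borrowed. The projection to $E$ and the overall plan of reduction come from \cite{CB01,CB02}, the reflections from \cite{CBH98}, and the count by Jordan types from \cite{Ka83,Hua00}. The main new step is Proposition~\ref{prop:key}, an inequality on the covering quiver together with its cases of equality.

\subsection{Further questions}

We do not list the components of $\sZ(\al)$ for arbitrary $\al$; Crawley-Boevey's theorems do not do so for $q=1$ either. It would also be good to know when the components of $\sX(\al)$ are normal. In view of Theorem~\ref{thm:D}, one may ask how the convolution algebra of constructible functions on the varieties $\sN_q(\al)$ depends on $q$.

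\subsection{The organization}

Section~\ref{sec:prelim} treats balanced quivers and reflections. Section~\ref{sec:cuts} contains the combinatorics. Cycles are handled by linear algebra in Section~\ref{sec:cycle}. In Section~\ref{sec:Z} we stratify by Jordan types and prove Theorem~\ref{thm:C}. Theorems~\ref{thm:A} and \ref{thm:B} are deduced in Section~\ref{sec:GIT}, and Theorem~\ref{thm:D} is proved in Section~\ref{sec:nil}.

\section{Balanced quivers and reflections}\label{sec:prelim}

In this section we collect the operations which simplify $q$ and $\al$. Sets of vertices are identified with full subquivers. Cycles in the underlying graph have no repeated vertices; loops and pairs of parallel edges count as cycles. Unless we speak of schemes, $\sZ(\al)$ and $\sX(\al)$ are reduced. The ring $\C[\sX(\al)]$ is generated by traces along closed paths in the double of $Q$ \cite{LBP90}.

\subsection{Balanced quivers}

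We may reverse an arrow $a$, provided we replace $q_a$ by $q_a^{-1}$ and $(x_a,y_a)$ by $(y_a,-q_ax_a)$. This changes neither $\mu$ nor the graph of $\wt Q$. For $z\in\fg$ we have
\begin{equation}\label{eq:trace}
\sum_i\tr\big(z_i\,\mu(x,y)_i\big)=\sum_a\tr\big((z_{h(a)}x_a-q_ax_az_{t(a)})\,y_a\big).
\end{equation}

A connected quiver is balanced if and only if there are $\sigma_i\in\C^*$ with $\sigma_{h(a)}=q_a\sigma_{t(a)}$ for all $a$. In the variables $x_a$ and $\sigma_{h(a)}y_a$, our equations then become the ordinary moment map equations with weight $(\sigma_i\la_i)$. A vector $\be$ with connected balanced support is called \emph{neutral} if $\sum_i\sigma_i\la_i\be_i=0$. The covering of such a support is a disjoint union of copies of it. Hence a root with balanced support is balanced, and the two meanings of ``neutral'' agree for it. We can therefore state Crawley-Boevey's results as follows.

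\begin{thm}[{\cite[Theorem 1.2]{CB01}, \cite[Corollary 1.4]{CB02}}]\label{thm:CB}
Let $\al$ have connected balanced support. Then $\sX(\al)$ is empty or irreducible. There is a simple module of dimension $\al$ if and only if $\al\in\Sigma$. In that case $\sZ(\al)$ is irreducible, its general point is simple, and $\dim\sX(\al)=2p(\al)$.
\end{thm}

\subsection{Reflections}

For a vertex $i$ without loops, put $s_i\al=\al-(\al,e_i)e_i$, and define $r_i\la$ by
\[
(r_i\la)_i=-\la_i,\qquad (r_i\la)_j=\la_j+\la_i\Big(\sum_{a:j\to i}q_a+\sum_{a:i\to j}q_a^{-1}\Big)\quad(j\ne i).
\]

\begin{lem}\label{lem:refl}
Let $i$ be a vertex without loops, and let $\al\in\N^I$.
\begin{enumerate}
\item Suppose $\la_i\ne0$. Then $s_i$ maps $\Sigma_\la$ onto $\Sigma_{r_i\la}$, preserving $d$, balancedness and orders. If $s_i\al\notin\N^I$, then $\sZ^\la(\al)=\emptyset$. Otherwise there is an isomorphism $\sX^\la(\al)\cong\sX^{r_i\la}(s_i\al)$ which matches the simple modules.
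\item Suppose $\la_i=0$ and $(\al,e_i)>0$. Then $\sX(\al)\cong\sX(\al-e_i)$. If $\al\ne e_i$, then $\al\notin\Sigma$ and there is no simple module of dimension $\al$.
\end{enumerate}
\end{lem}

\begin{proof}
The reflections at the vertices $(i,u)$ of $\wt Q$ commute. Their product lifts $s_i$, commutes with $\C^*$, and its dual sends $\wt\la$ to $\wt{r_i\la}$. Thus $s_i$ maps $\Phi_\la\setminus\{e_i\}$ onto $\Phi_{r_i\la}\setminus\{e_i\}$, preserving $d$ and balancedness. Also $e_i\in\Phi_\la$ exactly when $\la_i=0$. This gives the claim about $\Sigma$ in (1). The one in (2) follows from $\al=s_i\al+(\al,e_i)e_i$.

Orient all arrows at $i$ towards $i$, and put $W=\bigoplus_{h(a)=i}V_{t(a)}$. The relation at $i$ is $xy=\la_i$, with $x:W\to V_i$ and $y:V_i\to W$.

Let $\la_i\ne0$. Then $\al_i\le\dim W$. Up to $GL(V_i)$, such a pair $(x,y)$ is the same as an operator $P=yx\in\End W$ of rank $\al_i$ with $P^2=\la_iP$. Submodules correspond to families of subspaces of the $V_j$, $j\ne i$, stable under $P$ and the remaining arrows. The substitution $P\mapsto P-\la_i$ preserves these families and turns the equations for $(\la,\al)$ into those for $(r_i\la,s_i\al)$.

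Let $\la_i=0$ and $\dim W<2\al_i$. Then $x$ is not surjective or $y$ is not injective, so every module has a composition factor of dimension $e_i$. Adding this simple module gives a surjection $\sX(\al-e_i)\to\sX(\al)$. It is a closed embedding, since traces generate the invariants.
\end{proof}

\section{Decompositions on the covering quiver}\label{sec:cuts}

In this section we prove the inequality on which the paper rests. Given $\al$, put $c_v=-(\al,e_v)$. Let $\cF$ be the set of nonzero $\al\in\N^I$ with connected support such that $c_v\ge0$ whenever $\al_v\ge2$. It contains the fundamental region, where all $c_v\geq0$. Throughout the section $\al\in\cF$, and $Q$ is replaced by the support of $\al$. We call $\al$ \emph{degenerate} if $Q$ is extended Dynkin and $\al=m\delta$ with $m\ge2$.

\subsection{Cuts and tails}

Fix a connected component $\wh Q$ of $\wt Q$, with stabilizer $\Gamma\subset\C^*$. The group $\Gamma$ acts freely on the vertices and arrows of $\wh Q$, with quotient $Q$. It is trivial exactly when $Q$ is balanced. The pull-back $\wh\al$ of $\al$ to $\wh Q$ has the same numbers $c_v$, and it is degenerate only if $\al$ is. Formula \eqref{eq:cut} and Lemma~\ref{lem:cut} below apply also to $(\wh Q,\wh\al)$, even when $\wh Q$ is infinite, as long as $\be$ has finite support.

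For $0\le\be\le\al$ put $\cut(\be)=-(\be,\al-\be)$ and $\rho_v=\be_v/\al_v$. Expanding gives a form of Kac's identity for the fundamental region:
\begin{equation}\label{eq:cut}
\cut(\be)=\sum_v\al_vc_v\,\rho_v(1-\rho_v)+\sum_a\al_{t(a)}\al_{h(a)}(\rho_{t(a)}-\rho_{h(a)})^2 .
\end{equation}
Every term is nonnegative, so $\cut(\be)=0$ forces $\be$ to be proportional to $\al$. If moreover $\be\ne0,\al$, then all $c_v$ vanish and $\al$ is degenerate. Thus \emph{$\cut(\be)\ge1$ for $\be\ne0,\al$ when $\al$ is nondegenerate}. For a vector $\ga$ on $\wt Q$ with $\pi\ga\le\al$ we write $\cut(\ga)=(\ga,\ga)-(\pi\ga,\al)$. On $\wh Q$ this is the cut with respect to $\wh\al$.

\begin{lem}\label{lem:root}
Every $\al\in\cF$ is a positive root. It is balanced if and only if its support is balanced.
\end{lem}

\begin{proof}
If $c_v<0$ and $\al\ne e_v$, then $v$ is a leaf, $\al_v=1$, and $s_v\al=\al-e_v\in\cF$. So we may assume that $\al$ is in the fundamental region, and hence is a root. Let $\ga$ be a root of $\wh Q$ with $\pi\ga=\al$ and $p(\ga)=p(\al)$. Then $\cut(\ga)=0$, so $\ga$ is proportional to $\wh\al$ and is fixed by $\Gamma$. Thus $\al$ is balanced only if $\Gamma=1$. The converse was noted in Section~\ref{sec:prelim}.
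\end{proof}

\begin{df}
An arrow is \emph{thin} if $\al$ equals $1$ at both its ends. A \emph{tail} is a finite set $J$ of vertices joined to its complement by exactly one arrow, with ends $i\in J$ and $j\notin J$, such that $\al_j=1$ and one of the following holds.
\begin{itemize}
\item $\al_i=1$. We call $J$ a \emph{thin tail} and put $\tau_J=\al|_J$.
\item $J$ is extended Dynkin, $\delta_i=1$, and $\al|_J=m\delta$ with $m\ge2$. We call $J$ an \emph{affine tail} and put $\tau_J=\delta$.
\end{itemize}
A tail is \emph{neutral} if $J$ is balanced and $\tau_J$ is neutral.
\end{df}

For any tail, $\cut(\tau_J)=1$, and both $\tau_J$ and $\al-\tau_J$ are nondegenerate elements of $\cF$. The two kinds of tails are cases (II) and (III) of \cite[Theorem 8.1]{CB01}. We need the following variant of that theorem, which has a short direct proof.

\begin{lem}\label{lem:cut}
Let $\al$ be nondegenerate and $\cut(\be)=1$. Then $\be=\tau_J$ for a tail $J$, or $\al-\be=\tau_J$ for an affine tail $J$.
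\end{lem}

\begin{proof}
Let $\nu=\min(\be,\al-\be)$, taken coordinatewise, and write $\be=\nu+\xi$ and $\al-\be=\nu+\xi'$. Then $\xi,\xi'$ have disjoint supports, so $(\xi,\xi')\le0$, and $1=\cut(\nu)-(\xi,\xi')$. If $\nu=0$, then $\supp\be$ is a thin tail and we are done. Otherwise $\cut(\nu)=1$ and $(\xi,\xi')=0$.

Let $\eta\le\nu$ have cut $1$. Since $2\eta\le\al$, we have $(\eta,\al)\le0$, so $(\eta,\eta)=1+(\eta,\al)\le1$. Also $0\le\cut(2\eta)=2(\eta,\eta)+2$. As the form is even,
\begin{equation}\label{eq:eta}
(\eta,\eta)=0,\qquad(\eta,\al)=-1 .
\end{equation}
Choose such an $\eta$ minimal. If $(\eta,e_v)>0$, then $v\in\supp\eta$ has no loop, $\eta\ne e_v$, and $\cut(\eta-e_v)=3-2(\eta,e_v)-c_v\le1$, contrary to minimality. So $(\eta,e_v)=0$ on $\supp\eta$, and each connected piece of $\eta$ is a multiple of some $\delta$. By minimality $\eta=\delta$ for one extended Dynkin subquiver $J$.

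Since $(\delta,\al)=-1$, exactly one arrow leaves $J$, and its ends satisfy $\delta_i=\al_j=1$. Also $\sum_{v\in J}\delta_vc_v=1$, so $c|_J=e_k$ for a vertex $k$ with $\delta_k=1$. If $k\ne i$, then $\al_i\delta-\al|_J$ is an element of the root lattice of the Dynkin diagram $J\setminus\{i\}$ which equals the minuscule fundamental weight at $k$. This is impossible. So $k=i$, and $\al|_J$ is a multiple of $\delta$. Thus $J$ is an affine tail.

As $\nu_j=0$, we have $(\nu,\delta)=0$. Applying \eqref{eq:eta} to $\nu$ and to $\delta$ gives $\cut(\nu-\delta)=0$, so $\nu=\delta$. Finally $\xi+\xi'=\al-2\delta$ has connected support and $(\xi,\xi')=0$, so $\xi=0$ or $\xi'=0$.
\end{proof}

\begin{lem}\label{lem:bal}
If $\al\in\cF$ is nondegenerate and neutral and has no neutral tail, then $\al\in\Sigma$.
\end{lem}

\begin{proof}
Otherwise $\al$ is a sum of at least two neutral roots $\be_j$ with $\sum p(\be_j)\ge p(\al)$. Then $\sum(\cut(\be_j)-2)=2\big(p(\al)-1-\sum p(\be_j)\big)<0$. So some $\be_j$ has cut $1$, and Lemma~\ref{lem:cut} gives a neutral tail.
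\end{proof}

\begin{lem}\label{lem:cover}
Let $\al\in\cF$ be nondegenerate and unbalanced, and let $\ga\ne0$ be a dimension vector of $\wh Q$ with $\pi\ga\le\al$. Then $\cut(\ga)\ge1$. If equality holds, then $\ga$ is a copy of $\tau_J$ for a balanced tail $J$ of $\al$.
\end{lem}

\begin{proof}
Since $\Gamma\ne1$, we have $\ga\ne\wh\al$, which gives the inequality. In case of equality apply Lemma~\ref{lem:cut} to $\wh\al$. Its second alternative is impossible, because $\ga$ would equal $1$ at all vertices over a vertex $j$ with $\al_j=1$. So $\ga=\tau_K$ for a tail $K$ of $\wh\al$.

The $\Gamma$-translates of $K$ are pairwise disjoint. For a thin tail this follows from $\pi\ga\le\al$. An affine tail is a connected component of $\{v:\wh\al_v\ge2\}$, and an element of $\Gamma$ preserving it fixes the arrow leaving it, hence is trivial. Furthermore no arrow joins $K$ to $wK$ for $w\neq1$, since its translate by $w^{-1}$ would be a second arrow leaving $K$. Thus $K$ maps isomorphically onto a balanced tail of $\al$.
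\end{proof}

\subsection{The basic inequality}

Two kinds of unbalanced $\al\in\cF$ are exceptional.
\begin{itemize}
\item[(N)] There is a thin arrow whose removal leaves $Q$ balanced.
\item[(D)] There is an affine tail $C$ which is a cycle of monodromy $-1$, with $\al|_C=2\delta$ and with balanced complement.
\end{itemize}
Consider an expression $\al=\sum_j\be_j+\sum_k\pi\ga_k$ with arbitrary nonzero dimension vectors $\be_j$ of $Q$ and $\ga_k$ of $\wt Q$. Its \emph{defect} is
\begin{align*}
\Delta&=\sum_j\cut(\be_j)+\sum_k(\cut(\ga_k)-2)\\
&=\sum_j(\be_j,\be_j)+\sum_k\big((\ga_k,\ga_k)-2\big)-(\al,\al).
\end{align*}

\begin{prop}\label{prop:key}
Let $\al\in\cF$ be nondegenerate and unbalanced. Then every such expression has $\Delta\ge0$. If $\Delta=0$ and there is no term $\be_j$, then $\al$ is of type (N) or (D).
\end{prop}

\begin{proof}
We use induction on $\sum_i\al_i$.

\emph{Step 1: reductions.} As for curves on a surface, call $\ga$ \emph{$2$-connected} if $(\ga',\ga'')\le-2$ whenever $\ga$ is the sum of nonzero dimension vectors $\ga',\ga''$. Replacing some $\ga_k$ by two summands $\ga',\ga''$ changes $\Delta$ by $-2(\ga',\ga'')-2$. It therefore suffices to treat the case where all $\ga_k$ are $2$-connected. Their supports are then connected, and we translate them into $\wh Q$.

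Suppose that some $\ga_k$ has cut $1$. By Lemma~\ref{lem:cover} it is a copy of $\tau_J$ for a balanced tail $J$. Omitting it gives an expression for $\al-\tau_J$ with the same defect. No unbalanced cycle meets $J$, and $J$ is attached to a vertex of dimension $1$. So $\al-\tau_J$ is unbalanced, and if it is of type (N) or (D), then so is $\al$. We conclude by induction.

Otherwise all $\cut(\ga_k)\ge2$, and $\Delta\ge0$. From now on assume that there is no $\be_j$ and that every $\ga_k$ has cut $2$.

\emph{Step 2: members.} Call the vectors $w\ga_k$, indexed by the pairs $(w,k)$ with $w\in\Gamma$, the \emph{members}. Their sum is $\wh\al$. By $2$-connectedness, a member $\ga$ is either \emph{small}, meaning $\ga=e_v$ for a vertex without loops, or \emph{large}, meaning $(\ga,e_v)\le0$ for all $v$. For a small member, $\cut(e_v)=2$ gives $c_v=0$. For a large member $\ga$ with support $A$,
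\begin{equation}\label{eq:two}
2=\sum_{\text{other members }\ga'}-(\ga,\ga')\ \ge\ \sum\ga_v\wh\al_{v'} ,
\end{equation}
where the last sum is over the arrows joining a vertex $v\in A$ to a vertex $v'\notin A$. All terms in \eqref{eq:two} are nonnegative.

\emph{Step 3: two large members whose supports meet are equal and isotropic.} Let $\ga,\ga'$ be a counterexample, and put $\nu=\min(\ga,\ga')\ne0$. If $\ga=\ga'$, then $-(\ga,\ga')\ge2$. If not, we may assume $\nu\ne\ga'$, and
\begin{equation}\label{eq:min}
-(\ga,\ga')=-(\ga,\nu)-(\nu,\ga'-\nu)-(\ga-\nu,\ga'-\nu)\ge0+2+0 .
\end{equation}
By \eqref{eq:two}, equality holds in either case, and $\ga,\ga'$ are orthogonal to all other members. Hence no arrow leaves $\supp(\ga+\ga')$, and this support is all of $\wh Q$. A third large member would meet one of the two supports, say that of $\ga$. Being orthogonal to $\ga$, it would equal $\ga$ by the inequality just proved. But then it would not be orthogonal to $\ga'$.

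So there are exactly two large members. Thus $\Gamma=\{1,w\}$ and $\ga'=w\ga$. The vector $\nu$ is then pulled back from $Q$, whence $(\nu,\nu)\in4\Z$. If $\ga=\ga'$, however, then $(\nu,\nu)=-2$. If $\ga\ne\ga'$, then equality in \eqref{eq:min} gives $(\ga',\nu)=(\ga,\nu)=0$ and $(\nu,\ga'-\nu)=-2$, so $(\nu,\nu)=2$. Both cases are impossible.

\emph{Step 4: following a cycle.} Let $C$ be a cycle in $Q$ with monodromy $w\ne1$. Let $\wh C$ be a connected component of its preimage in $\wh Q$; it is a cycle or an infinite line, stable under $w$. If $c$ vanishes on $C$, then the indicator vector of $C$ has cut at most $0$. In that case it equals $\al$, and $\al=\delta$ is of type (N). Otherwise $\wh C$ meets the support $A$ of a large member $\ga$. There are two cases.

\emph{Case (i): $\wh C$ is not contained in $A$.} At least two arrows of $\wh C$ leave $A$. By \eqref{eq:two}, exactly two arrows of $\wh Q$ leave $A$, and $\wh\al=1$ at their outer ends. Such an outer end $v$ lies in exactly one member. If that member is large, its support is disjoint from $A$ by Step 3, and the same argument applies to it. If it is small, then $c_v=0$ and $\wh\al_v=1$. So the two arrows of $\wh C$ at $v$ are the only arrows at $v$, and $\wh\al=1$ at their other ends.

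Continuing along $\wh C$ in both directions, we obtain disjoint supports of members, which we call beads. They are joined in a ring or a line by thin arrows, and no other arrow leaves a bead. Hence the beads cover $\wh Q$. Each bead contains a vertex where $\wh\al=1$, so by Step 3 it is disjoint from its nontrivial translates. Consequently a lift of any unbalanced cycle lies in no single bead, and so passes through all the joining arrows. The image in $Q$ of a joining arrow thus lies on every unbalanced cycle, and $\al$ is of type (N).

\emph{Case (ii): $\wh C$ is contained in $A$.} By Step 3, $w\ga=\ga$ is isotropic. So the full subquiver on $A$ is the cycle $\wh C$, and $\ga$ is its minimal imaginary root $\wh\delta$. By \eqref{eq:two}, one or two arrows leave $A$, and the group generated by $w$ permutes them freely. Hence $w=-1$, there are two such arrows, and $\wh\al=1$ at their outer ends. Since $\al\ge2$ on $C$, it follows that $C$ is a full subquiver, left by exactly one arrow, with ends $i\in C$ and $j$, where $\al_j=1$.

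Let $\ga'$ be the member containing one of the two outer ends. Its support has no vertex over $C$, by Step 3. Use \eqref{eq:two} if $\ga'$ is large, and $c_j=0$ if it is small. In both cases $\al_i=2$, and only one arrow leaves $\supp\ga'$. So $\supp\ga'$ is a connected component of the preimage of $Q\setminus C$ with only one vertex over $j$, and $Q\setminus C$ is balanced. Finally, $\al$ is convex along the path from $i$ around $C$ to $i$, since $c_v\ge0$ on $C$. Thus $\al|_C=2\delta$, and $\al$ is of type (D).
\end{proof}

\begin{rem}\label{rem:D}
Let $\al=2\delta+e_j$ be of type (D), with no loop at $j$. There is no balanced tail and no thin arrow, so the proof ends in Case (ii). Hence, if $\Delta=0$ and there is no $\be_j$, then $\sum_k\ga_k$ is the sum of a translate of $\wh\delta$ and a coordinate vector over $j$.
\end{rem}

\section{The GIT quotient for a cycle}\label{sec:cycle}

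In this section $Q$ is a cycle with arrows $i\to i+1$, $i\in\Z/n$, whose monodromy $\prod q_i\ne1$ has order $\ell$. The equations $\kappa_{i-1}-q_i\kappa_i=\la_i$ have a unique solution $(\kappa_i)$. For $n=1$ and $\la=0$, the components below are those found in \cite{CW18,CL19}.

\begin{prop}\label{prop:cycle}
A simple module of dimension $m\delta$ exists if and only if $m=1$ or $m=\ell$.
\begin{enumerate}
\item $\sX(\delta)$ is the plane curve $AB=\prod_i\kappa_i$. Its points other than the origin are simple.
\item If $\ell<\infty$, the simple modules of dimension $\ell\delta$ form an irreducible surface $S$. On them, the products of the $x_i$ and of the $y_i$ once around $Q$ have trace zero.
\item The components of $\sX(m\delta)$ are the closures of the sets of direct sums of $k$ points of $S$ and $m-\ell k$ points of $\sX(\delta)$, with a prescribed number on each component of $\sX(\delta)$. Here $0\le k\le m/\ell$, and the dimension is $m-(\ell-2)k$. If $\ell=\infty$, only points of $\sX(\delta)$ occur and the dimension is $m$.
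\end{enumerate}
\end{prop}

\begin{proof}
Put $\theta_i=y_ix_i-\kappa_i$. The relations become $x_iy_i=\kappa_i+q_{i+1}\theta_{i+1}$. In dimension $\delta$ they force $\theta_i=0$, which gives (1) with $A=\prod x_i$ and $B=\prod y_i$.

In general let $V(i,u)$ be the $u$-eigenspace of $\theta_i$. Then $x_i$ and $y_i$ restrict to maps between $V(i,u)$ and $V(i+1,u/q_{i+1})$, and both composites are the scalar $\kappa_i+u$. So the eigenspaces span a submodule. A semisimple module is therefore the sum of its eigenspaces, and it splits according to the orbits of $(i,u)\mapsto(i+1,u/q_{i+1})$. The orbit with $u=0$ has length $n$, and the others have length $n\ell$.

Let $V$ be semisimple of dimension $m\delta$. The spaces $V(i,u)$ and $V(i+1,u/q_{i+1})$ have equal dimension for $u\ne-\kappa_i$, and hence also for $u=-\kappa_i$. So the dimension is constant along orbits, and only finite orbits occur. On such an orbit the closed paths at a vertex commute, so a simple summand has eigenspaces of dimension at most $1$. Its support is the whole orbit, or an arc between consecutive places where $\kappa_i+u=0$. These arcs partition the orbit, so they occur equally often. Therefore $V$ is a direct sum of modules of dimension $\delta$ and of modules with one-dimensional eigenspaces along a single orbit of length $n\ell$.

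The semisimple modules of the second kind are parametrized by the irreducible surface $AB=\prod_{r=1}^{n\ell}(\kappa_r+u_r)$ in the variables $A,B\in\C$ and $u\in\C^*$. Here the $(r,u_r)$ form the orbit of $(0,u)$, and $A,B$ are the products of the maps around it. The parametrization is finite-to-one, and its general point is simple. A path once around $Q$ moves each eigenspace to another one, so it has trace zero. This proves (2) and the first assertion.

The sets in (3) are thus irreducible and cover $\sX(m\delta)$. They have the stated dimensions because direct sum is finite-to-one. The number of nonzero eigenvalues of $\theta_0$ is generically $\ell k$, and it can only drop in the closure. So an inclusion between two closures forces $k\le k'$. Since $\ell\ge2$, the dimensions then force equality. A general point determines the number of summands of each kind, so the two sets have the same label.
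\end{proof}

\section{Irreducibility and dimension of the variety $\sZ(\al)$}\label{sec:Z}

In this section we compare $\sZ(\al)$ with a variety that can be stratified by Jordan types.

\subsection{Jordan types}

Let
\[
H(x)=\{z\in\fg\mid z_{h(a)}x_a=q_ax_az_{t(a)}\text{ for all }a\},\qquad \sY=\{(x,z)\mid z\in H(x)\}.
\]
By \eqref{eq:trace}, $H(x)$ is the annihilator of the image of the linear map $y\mapsto\mu(x,y)$. So $x\in E$ lifts to $\sZ(\al)$ if and only if
\begin{equation}\label{eq:lift}
\textstyle\sum_i\la_i\tr z_i=0\quad\text{for all }z\in H(x).
\end{equation}
Let $U_n$ be the locally closed set of such $x$ with $\dim H(x)=n$. Its preimages $\sZ_n\subseteq\sZ(\al)$ and $\sY_n\subseteq\sY$ are affine bundles over it. Their components correspond, and for corresponding components
\begin{equation}\label{eq:ZY}
\dim\sZ_n=\dim\sY_n+\dim E-\dim G=\dim\sY_n+p(\al)-1 .
\end{equation}

For $z\in\fg$ and $r\ge1$, let $\be^r_i$ count the nilpotent Jordan blocks of $z_i$ of size at least $r$. Let $\ga^r_{(i,u)}$ count the blocks of size at least $r$ with eigenvalue $u\ne0$. Write $\ga^r=\sum_K\ga^r_K$, where $K$ runs over the connected components of $\supp\ga^1\subset\wt Q$. The intertwiners between two Jordan blocks form a space of dimension the smaller size if the eigenvalues agree, and zero otherwise. Applying this to the centralizer of $z$ and to the equations for $x$, we find that the part of $\sY$ over the conjugacy class of $z$ is a vector bundle of total dimension
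\[
\dim G-\tfrac12\sum_r(\be^r,\be^r)-\tfrac12\sum_{K,r}(\ga^r_K,\ga^r_K).
\]
Now translate the components $K$ independently by $\C^*$, keeping them distinct components. This divides $\sY$ into finitely many irreducible constructible \emph{strata}, of dimension
\begin{equation}\label{eq:stratum}
\dim G-\tfrac12\sum_r(\be^r,\be^r)+\sum_K\Big(1-\tfrac12\sum_r(\ga^r_K,\ga^r_K)\Big)=\dim E-\tfrac12\Delta-N .
\end{equation}
Here $\Delta$ is the defect of the expression formed by the nonzero $\be^r$ and $\ga^r_K$, and $N$ is the number of nonzero $\ga^r_K$ with $r\ge2$.

\begin{prop}\label{prop:dim}
The dimension formula and the flatness criterion of Theorem~\ref{thm:C} hold for every $\al$.
\end{prop}

\begin{proof}
For a dimension vector $\be$ of any quiver, let $f(\be)$ be the maximum of $-\frac12\sum_r(\be^r,\be^r)$ over the sequences $\be^1\ge\be^2\ge\dots\ge0$ with sum $\be$. By the above count for $q=1$, the representations of dimension $\be$ equipped with a nilpotent endomorphism form a variety of dimension $\dim G(\be)+f(\be)$.

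By Kac's theorem, direct sums of indecomposables of dimensions $\be_1,\dots,\be_n$ exist exactly when the $\be_j$ are positive roots, and they depend on $\sum p(\be_j)$ parameters; see \cite{Ka83} and \cite[\S4]{CB01}. The nilpotent endomorphisms of such a sum have codimension $n$ in its endomorphism algebra. Hence $f(\be)$ is the maximum of $\sum(p(\be_j)-1)$ over the decompositions of $\be$ into positive roots.

By \eqref{eq:stratum}, $\dim\sY-\dim G$ is the maximum of $f(\be)+\sum_K(f(\ga_K)+1)$ over the expressions $\al=\be+\sum_K\pi\ga_K$ with each $\ga_K$ of connected support. By the last paragraph, this is the maximum in Theorem~\ref{thm:C}. For $\la=0$ the sets $U_n$ cover $E$, so \eqref{eq:ZY} gives the formula. As $\mu$ is homogeneous, it is flat exactly when $\dim\mu^{-1}(0)=2\dim E-\dim G=\dim E+p(\al)-1$.
\end{proof}

\subsection{The fundamental region}

\begin{thm}\label{thm:fund}
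Let $\al\in\cF$ be nondegenerate and unbalanced, with support $Q$.
\begin{enumerate}
\item The map $\mu$ is flat and surjective. So the scheme $\mu^{-1}(\la)$ is a complete intersection of dimension $\dim E+p(\al)-1$.
\item If $\al$ has no neutral tail and is not of type (N) or (D), then this scheme is reduced and irreducible.
\item If $\al$ has no neutral tail, then the simple modules are dense in $\sX(\al)$, which has pure dimension $2p(\al)-1$. It has two components if $\al$ becomes balanced and neutral on removing some thin arrow. Otherwise it is irreducible.
\end{enumerate}
\end{thm}

\begin{proof}
(1). By \eqref{eq:stratum} and Proposition~\ref{prop:key}, $\dim\sY=\dim E$. Hence $H(x)=0$ for general $x$, so $\mu$ is surjective and $\sZ(\al)$ dominates $E$. Flatness follows from \eqref{eq:ZY} with $\la=0$. Reversing all arrows shows that $\sZ(\al)$ also dominates $E^*$.

(2). The variety $\sZ(\al)$ has pure dimension. By \eqref{eq:ZY}, its components correspond to the components of dimension $\dim E$ of the sets $\sY_n$. Each of the latter is dense in a stratum, and distinct ones give distinct strata. The stratum $z=0$ accounts for $\overline{\sZ_0}$.

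Consider any other stratum arising in this way. It has $\Delta=N=0$, and it contains a pair $(x,z)$ satisfying \eqref{eq:lift}. The operator which equals $z$ on the eigenspaces belonging to $K$, and is zero on the other generalized eigenspaces, lies in $H(x)$. So $\wt\la\cdot\ga^1_K=0$ for each $K$. As there is no neutral tail, Lemma~\ref{lem:cover} gives $\cut(\ga^1_K)\ge2$. Now $\Delta=0$ forces $\cut(\be^1)=0$. Since $z\ne0$, we have $\be^1\ne\al$, so $\be^1=0$. By Proposition~\ref{prop:key}, $\al$ is of type (N) or (D).

In all other cases, therefore, $\sZ(\al)=\overline{\sZ_0}$. The map $\mu$ is smooth along $\sZ_0$, and a generically reduced complete intersection is reduced.

(3). We first show that \emph{a component of $\sZ(\al)$ which dominates both $E$ and $E^*$ has a simple general point}. If not, all its points have a submodule of some fixed dimension $\be\ne0,\al$. Let $\langle\,,\rangle$ be the Euler form of $Q$. The pairs of $x\in E$ and an $x$-stable subspace of dimension $\be$ form a variety of dimension $\dim E+\langle\be,\al-\be\rangle$. It dominates $E$, so $\langle\be,\al-\be\rangle\ge0$. Using $E^*$ we get $\langle\al-\be,\be\rangle\ge0$. Adding gives $\cut(\be)\le0$, a contradiction.

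A component of $\sZ(\al)$ with a simple general point has an image of dimension $\dim E+p(\al)-1-(\dim G-1)=2p(\al)-1$ in $\sX(\al)$. This proves (3) in the situation of (2). For the two exceptional types it remains to find the components of $\sX(\al)$ and to show that each contains simple modules.

\smallskip
\emph{Type (N).} Let $B$ be the set of thin arrows whose removal leaves $Q$ balanced, and fix $a\in B$. The unbalanced cycles are exactly those through $a$. So the other elements of $B$ are the thin bridges of $Q\setminus a$ which separate the ends of $a$. Thus $B$ joins the connected components $J_1,\dots,J_n$ of $Q\setminus B$ in a ring.

For $b\in B$, apply \eqref{eq:trace} to the scalars $\sigma_i$ which balance $Q\setminus b$. We get
\[
(\sigma_{h(b)}-q_b\sigma_{t(b)})\,x_by_b=\textstyle\sum_i\sigma_i\la_i\al_i .
\]
So $x_by_b$ is a constant $\kappa_b$, which vanishes exactly when $\al$ is neutral for $Q\setminus b$. Absorbing these constants into a new weight $\la'$, we obtain
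\[
\sZ(\al)=\prod_r\sZ^{\la'}(\al|_{J_r})\times\prod_{b\in B}\{x_by_b=\kappa_b\},
\]
where the first factors refer to $Q\setminus B$. They are nonempty by (1), so each $\al|_{J_r}$ is neutral for $\la'$. It lies in $\cF$ and is nondegenerate.

We claim that $\al|_{J_r}$ has no neutral tail. An affine tail contains no end of an arrow of $B$. For a neutral thin tail, the complement in $J_r$ is also a neutral thin tail. One of the two contains no such end, since the arrow between them is not in $B$. In both cases we would get a neutral tail of $\al$. So by Lemma~\ref{lem:bal} and Theorem~\ref{thm:CB}, each $\sZ^{\la'}(\al|_{J_r})$ is irreducible with a simple general point.

Let $B_0=\{b\mid\kappa_b=0\}$. If $B_0$ is empty, then $\sZ(\al)$ is irreducible and its general point is simple. Otherwise a component of $\sZ(\al)$ is given by choosing, for each $b\in B_0$, the direction in which the map is allowed to be nonzero. For the two choices in which all directions agree around the ring, the general point is simple. These two components have distinct images, as simple modules have closed orbits. For any other choice, every closed path crossing $B_0$ acts as zero. The image of such a component is thus that of the locus where $x_b=y_b=0$ on $B_0$, which lies in both of the first two. So $\sX(\al)$ has exactly two components.

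\smallskip
\emph{Type (D).} Let $b:j\to i\in C$ be the arrow attaching $C$, and let $\al'$ be the restriction of $\al$ to $Q\setminus C$. By \eqref{eq:trace} for the balanced quiver $Q\setminus C$, the scalar $y_bx_b$ is constant on $\sZ(\al)$. So for suitable weights
\[
\sZ(\al)=\sZ^{\la'}(\al')\times\sZ^{\la''}(2\delta+e_j),
\]
where the second factor refers to the quiver formed by $C$ and $b$. As before, the first factor is irreducible with a simple general point. The group $GL(V_j)$ acts on the second factor through the scalars of $G(2\delta)$, so $\sX(\al)$ is the product of the two quotients. A pair of simple points gives a simple module, as the two share the line $V_j$. Hence we may assume that $\al=2\delta+e_j$, with no loop at $j$.

By Remark~\ref{rem:D}, at most two strata with $z\ne0$ arise in the proof of (2). They are distinguished by whether the vertex over $j$ is adjacent to $\supp\wh\delta$. On both, $\tr z_v=0$ for $v\in C$ and $z_j\ne0$. If $\la_j\ne0$, they violate \eqref{eq:lift}. Then $\sZ(\al)$ is irreducible and we are done.

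If $\la_j=0$, there are at most three components. Let $T\subset\sZ(2\delta)$ be the closure of the set of simple modules. By Proposition~\ref{prop:cycle}, it is irreducible of dimension $\dim G(2\delta)+1$. So $T\times\{x_b=0\}$ and $T\times\{y_b=0\}$ have dimension $\dim G(2\delta)+3=\dim\sZ(\al)$ and are components. By the vanishing of traces in Proposition~\ref{prop:cycle}(2), they dominate neither $E$ nor $E^*$. So there is a third component, which dominates both and has a simple general point.

The first two components meet in $T\times\{0\}$, which has codimension $2$. A complete intersection is locally connected in codimension $1$ \cite{Ha62}, so the third component contains $T\times\{0\}$. The first two have the same image in $\sX(\al)$ as $T\times\{0\}$. Hence the third maps onto $\sX(\al)$.
\end{proof}

Proposition~\ref{prop:dim} and part (1) together prove Theorem~\ref{thm:C}.

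\section{Simple modules and components of the GIT quotient}\label{sec:GIT}

In this section we remove neutral tails, and then prove Theorems~\ref{thm:A} and \ref{thm:B} by induction on $\sum_i\al_i$, for all weights at once.

\subsection{Neutral tails}

\begin{lem}\label{lem:split}
Let $\al\in\cF$ be unbalanced with a neutral tail $J$. Then $\al\notin\Sigma$, and direct sum gives an isomorphism $\sX(\al|_J)\times\sX(\al-\al|_J)\cong\sX(\al)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:root}, $\tau_J$ is a neutral root and $\al-\tau_J$ is an unbalanced root. Since $\cut(\tau_J)=1$, we have $d(\al)=d(\tau_J)+d(\al-\tau_J)$. So $\al\notin\Sigma$.

Let $b$ be the arrow joining $J$ to $j$. Applying \eqref{eq:trace} to the scalars which balance $J$ gives $\tr(x_by_b)=0$. So a module of dimension $\al$ restricts to a module for the balanced quiver formed by $J$ and $b$, with weight $0$ at $j$. By \cite[Lemmas 5.3 and 5.4]{CB02}, each composition factor of this restriction is supported on $J$ or on $\{j\}$. Since $\al_j=1$, every path from $j$ through $J$ back to $j$ therefore acts as zero. Hence every closed path in the double of $Q$ which crosses $b$ has trace zero. On a semisimple module this forces $x_b=y_b=0$. So the closed $G$-stable subvariety $\sZ(\al|_J)\times\sZ(\al-\al|_J)$ of $\sZ(\al)$ contains all the closed orbits, and the isomorphism follows.
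\end{proof}

\subsection{The GIT quotient}\label{subsec:GIT}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If the support of $\al$ is disconnected, then $\sX(\al)$ is the product over its components. If it is connected and balanced, we have a factor of the first kind, by Theorem~\ref{thm:CB}. If $(\al,e_i)>0$ for some $i$, then $i$ has no loop, and Lemma~\ref{lem:refl} replaces $\al$ by a smaller vector.

So let $\al$ be unbalanced and in the fundamental region. If $p(\al)=1$, then $\al=m\delta$ on a cycle, and Proposition~\ref{prop:cycle} applies. If $p(\al)>1$ and there is a neutral tail, use Lemma~\ref{lem:split} and induction. In the remaining case Theorem~\ref{thm:fund}(3) applies.

If all $q_a=\pm1$, then every unbalanced cycle has $\ell=2$. So all the factors are equidimensional.
\end{proof}

\subsection{Simple modules}\label{subsec:simple}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
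By the definition of $\Sigma$, any sum of elements of $\Phi$ can be refined to a sum of elements of $\Sigma$ without lowering the total of the values of $d$.

We first prove the assertions about simple modules. A vector with disconnected support is neither a root nor the dimension of a simple module. If the support is connected and balanced, use Theorem~\ref{thm:CB}; case (2) does not occur there. Suppose that $(\al,e_i)>0$ and $\al\ne e_i$. If $\la_i\ne0$, use Lemma~\ref{lem:refl}(1) and induction. If $\la_i=0$, then Lemma~\ref{lem:refl}(2) shows that there is no simple module, that $\al\notin\Sigma$, and that $\al$ is not a multiple of an imaginary root in $\Sigma$.

So let $\al$ be unbalanced and in the fundamental region. Suppose that $p(\al)=1$, so that $\al=m\delta$ on a cycle. The roots below $\delta$ are real, hence balanced, and $d(m\delta)=1$. Thus $m\delta\in\Sigma$ exactly when $m=1$, and Proposition~\ref{prop:cycle} gives the result.

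Suppose that $p(\al)>1$. If there is a neutral tail, then by Lemma~\ref{lem:split} there is no simple module and $\al\notin\Sigma$. If there is none, then Theorem~\ref{thm:fund}(3) describes the simple modules, and we must check that $\al\in\Sigma$. By refinement, it suffices to consider $\al=\be_1+\dots+\be_n$ with $n\ge2$ and $\be_j\in\Sigma$. By induction, the direct sums of simple modules of these dimensions form a subset of $\sX(\al)$ of dimension $\sum d(\be_j)$. This subset misses the simple locus, which is open and dense of dimension $d(\al)$. Hence $\sum d(\be_j)<d(\al)$.

Finally, $\sX(\al)$ is the union of the finite-to-one images of products of varieties of simple modules. A factor of dimension vector $\ell\be$ as in (2) contributes $2\le\ell\,d(\be)$ to the dimension, so it may be replaced by $\ell$ factors of dimension vector $\be$. Together with the refinement above, this gives the last assertion.
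\end{proof}

\section{The semi-nilpotent variety}\label{sec:nil}

In this section we let $q$ vary. We pass to framed moduli spaces and use torus actions, as is done for $q=1$ in \cite{Na94,BSV17}.

\begin{thm}\label{thm:nil}
For every $q$, the variety $\sN_q(\al)$ has pure dimension $\dim E$, and it has as many irreducible components as $\sN_1(\al)$.
\end{thm}

\begin{proof}
Let $W$ be a second graded space of dimension $\al$, and put $\mathbb T=(\C^*)^\Omega$. Consider the tuples $(q,x,y,f,g)$, with $q\in\mathbb T$ and graded maps $f:W\to V$ and $g:V\to W$, such that $\mu(x,y)+fg=0$. Call a tuple stable if $f(W)$ generates $V$ under $x$ and $y$. The group $G$ acts freely on the stable tuples. Their quotient $\sM$ is projective over the affine quotient of the variety of all tuples \cite{Ki94}.

If $z\in\fg$ annihilates the image of the differential of $\mu+fg$ in $(x,y,f,g)$, then
\[
z_{h(a)}x_a=q_ax_az_{t(a)},\qquad y_az_{h(a)}=q_az_{t(a)}y_a,\qquad zf=0 .
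\]
So $\ker z$ contains $f(W)$ and is stable under $x$ and $y$. At a stable tuple this gives $z=0$. Hence $\sM\to\mathbb T$ is smooth, and its fibers $\sM_q$ have dimension $2\dim E$.

Let $D=(\C^*)^2$ act by $(x,y,f,g)\mapsto(t_1x,t_2y,f,t_1t_2g)$. Over $\C[\mathbb T]$, the $G$-invariants are generated by the traces of nontrivial closed paths and the entries of the maps $gPf$, with $P$ a path. Their weights are nonzero and lie in $\N^2$. So the fixed locus $\sM^D$ is proper over $\mathbb T$. It is also smooth over $\mathbb T$, and hence is a locally trivial fibration. Thus the components of $\sM_q^D$, together with the weights of $D$ on the tangent spaces of $\sM_q$ along them, are the same for all $q$ up to a bijection.

Let $F_q\subseteq\sM_q$ be the fixed locus of the first factor of $D$. Every point of $F_q$ has a limit as $t_2\to0$. By the Bia{\l}ynicki-Birula decomposition \cite{BB73}, each component of $F_q$ contains exactly one component of $\sM_q^D$ along which $F_q$ has no negative tangent weight. So the components of $F_q$, with the $t_1$-weights along them, are also independent of $q$.

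Let $\sL_q\subseteq\sM_q$ be the set of points having a limit as $t_1\to\infty$. It is a disjoint union of affine bundles, one over each component of $F_q$. The dimension of each is the number of tangent $t_1$-weights which are $\le0$. For $q=1$ the symplectic form pairs the weights $k$ and $1-k$, so this number is $\dim E$. Hence $\sL_q$ has pure dimension $\dim E$ for every $q$, and its number of components is constant.

By projectivity, a point lies in $\sL_q$ exactly when all invariants of positive $t_1$-weight vanish at it. By stability, the vanishing of all $gPf$ means that $g=0$. The vanishing of the traces of the closed paths involving some $x_a$ means that $x$ acts as zero on the composition factors. So $\sL_q$ is the quotient by the connected group $G$ of the open set of stable points in $\sN_q(\al)\times\Hom(W,V)$. This open set is dense, since it contains all points with $f$ invertible. As the space of graded maps $\Hom(W,V)$ has dimension $\dim G$, the theorem follows.
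\end{proof}

For one loop, the number of components is the number of partitions of $\al$, as in \cite{Li16,CW18}. If $Q$ has no oriented cycle, it is the dimension of the $\al$-weight space of the positive half of the enveloping algebra of the Kac--Moody algebra of $Q$ \cite{KS97}.

\begin{thebibliography}{MOV06}

\bibitem[BB73]{BB73} A. Bia{\l}ynicki-Birula, {\em Some theorems on actions of algebraic groups}, Ann. of Math. {\bf 98} (1973), 480--497.

\bibitem[Boz16]{Boz16} T. Bozec, {\em Quivers with loops and generalized crystals}, Compositio Math. {\bf 152} (2016), 1999--2040.

\bibitem[BSV17]{BSV17} T. Bozec, O. Schiffmann and E. Vasserot, {\em On the number of points of nilpotent quiver varieties over finite fields}, arXiv:1701.01797.

\bibitem[CB01]{CB01} W. Crawley-Boevey, {\em Geometry of the moment map for representations of quivers}, Compositio Math. {\bf 126} (2001), 257--293.

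\bibitem[CB02]{CB02} W. Crawley-Boevey, {\em Decomposition of Marsden--Weinstein reductions for representations of quivers}, Compositio Math. {\bf 130} (2002), 225--239, arXiv:math/0007191.

\bibitem[CBH98]{CBH98} W. Crawley-Boevey and M. Holland, {\em Noncommutative deformations of Kleinian singularities}, Duke Math. J. {\bf 92} (1998), 605--635.

\bibitem[CL19]{CL19} X. Chen and M. Lu, {\em Varieties of modules over the quantum plane}, arXiv:1910.02198.

\bibitem[CW18]{CW18} X. Chen and W. Wang, {\em Anti-commuting varieties}, arXiv:1805.00378.

\bibitem[Ger61]{Ger61} M. Gerstenhaber, {\em On dominance and varieties of commuting matrices}, Ann. of Math. {\bf 73} (1961), 324--348.

\bibitem[Ha62]{Ha62} R. Hartshorne, {\em Complete intersections and connectedness}, Amer. J. Math. {\bf 84} (1962), 497--508.

\bibitem[Hua00]{Hua00} J. Hua, {\em Counting representations of quivers over finite fields}, J. Algebra {\bf 226} (2000), 1011--1033.

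\bibitem[Hu21]{Hu21} Y. Huang, {\em Counting on the variety of modules over the quantum plane}, arXiv:2110.15570.

\bibitem[Ka83]{Ka83} V. Kac, {\em Root systems, representations of quivers and invariant theory}, Lecture Notes in Math. {\bf 996}, Springer, 1983, 74--108.

\bibitem[Ki94]{Ki94} A. King, {\em Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford {\bf 45} (1994), 515--530.

\bibitem[KS97]{KS97} M. Kashiwara and Y. Saito, {\em Geometric construction of crystal bases}, Duke Math. J. {\bf 89} (1997), 9--36.

\bibitem[LBP90]{LBP90} L. Le Bruyn and C. Procesi, {\em Semisimple representations of quivers}, Trans. Amer. Math. Soc. {\bf 317} (1990), 585--598.

\bibitem[Li16]{Li16} Y. Li, {\em Canonical bases of Cartan--Borcherds type, II: constructible functions on singular supports}, Proc. Sympos. Pure Math. {\bf 92} (2016), 167--179.

\bibitem[Lu91]{Lu91} G. Lusztig, {\em Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. {\bf 4} (1991), 365--421.

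\bibitem[MOV06]{MOV06} A. Malkin, V. Ostrik and M. Vybornov, {\em Quiver varieties and Lusztig's algebra}, Adv. Math. {\bf 203} (2006), 514--536.

\bibitem[MT55]{MT55} T. Motzkin and O. Taussky, {\em Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. {\bf 80} (1955), 387--401.

\bibitem[Na94]{Na94} H. Nakajima, {\em Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. {\bf 76} (1994), 365--416.

\end{thebibliography}
\end{document}
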